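\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Preferential Attachment under the Best Attack]{How Much Damage Can the Best Attack Do? Sharp Thresholds for Preferential Attachment with an Adaptive Attacker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the worst that an attacker can do to a growing network? We consider a preferential attachment graph with $m$ edges per new vertex, and an attacker who watches the growth and deletes edges or vertices by an arbitrary adaptive rule. The giant component survives every attack on the edges if and only if the attacker deletes fewer than $m-1$ edges per new vertex. At distance $\vep$ below this threshold, the best attack leaves a largest component of relative size $e^{-\Theta(1/\vep)}$. For every $m\ge2$, the best attack on a small fraction $\beta$ of the vertices costs the giant component a fraction of order $\beta^{\min(\kappa,1)}$, where $\kappa$ is explicit (at $\kappa=1$ our bounds differ by a logarithm). Finally, we find the exact critical curve for the scale-free property over all attackers who do not see where the edges point. An attacker who does see this can keep the degrees bounded at any positive level of skill.
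\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Someone who attacks a network is free to choose how to do it. A guarantee of robustness should therefore cover every strategy available at a given cost, including strategies that react to the network as it develops. In this work we prove such guarantees for preferential attachment graphs, and we construct attacks that match them.

The study of attacks on the model of \citet{BA} began with the simulations of \citet{AJB}, and much of the rigorous theory concerns damage done to the finished graph. \citet{BRa} showed that, with $m$ edges per new vertex, removing the oldest vertices destroys the giant component once their proportion exceeds $(m-1)/(m+1)$. \citet{BRb} found, up to a constant factor, the proportion of vertices that must be left after an optimal attack for a giant component to remain. \citet{MPS} proved that the graph is an expander, \citet{EM} described what follows the loss of a small fraction of the oldest vertices, and \citet{HHR} computed the percolation threshold.

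A second line of work lets deletions interfere with the growth, under a prescribed rule. Random deletions were treated by \citet{CFV}, \citet{CL}, \citet{WDLC} and \citet{DL}, and deletion of the oldest edges by \citet{J}. Our starting point is the paper of \citet{GS}. Their attacker succeeds at each step with probability $1-\pi$ and then removes a uniformly chosen edge. They determine the critical curve across which the degree distribution loses its power tail. This leaves open how much more a better attacker could achieve, and what happens to connectivity.

The one earlier theorem known to us that covers an arbitrary adaptive attacker is due to \citet{FFV}. If at most $\beta n$ vertices are deleted while $n$ vertices arrive, with $\beta$ sufficiently small and $m$ sufficiently large, then a component with at least $n/30$ vertices remains.

We obtain three results, each of them optimized over a whole class of attacks.
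\begin{itemize}
\item For attacks on edges, the threshold for the giant component is exactly $m-1$ deletions per new vertex, whatever the strength of preferential attachment. We also find how the giant component vanishes at the threshold.
\item For attacks on vertices, the theorem of Flaxman, Frieze and Vera holds for every $m\geq2$, and $n/30$ can be replaced by a size that tends to the whole network as $\beta\to0$. We identify the exact exponent of the loss. For large $m$ and in-degree attachment we also find the threshold to first order, which turns the constant-factor estimate of \citet{BRb} into an asymptotic formula and extends it to adaptive attackers.
\item For the scale-free property, we find the critical curve of the best attacker who, like that of Gong and Samorodnitsky, does not look at the endpoints of the edges. We also find the order of the smallest maximal degree that an unrestricted attacker can enforce.
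\end{itemize}

An adaptive attacker changes the law of the graph, so neither an urn representation nor a local limit is available. We list in advance all the outcomes the attacker might aim for, and attach to each an exponential supermartingale built from the attachment probabilities that actually occur. For static random graphs the corresponding step is a first moment bound. In that setting \citet{JT} used the fact that small sets span few more edges than vertices, and \citet{BMY} found the threshold for edge removal. The difficulty in our setting is that the attacker controls the attachment probabilities, and a set that is small at the end may have been very attractive earlier.

Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results, which are proved in Sections \ref{sec:edge}, \ref{sec:vertex} and \ref{sec:tails}. The Appendix contains the estimates common to these proofs and two facts on sparse graphs.

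We write $[t]=\{1,\dots,t\}$, and ``whp'' means with probability tending to 1 as $n\to\infty$. The letters $c$ and $C$ stand for positive constants that can differ between occurrences. Unless we say otherwise, they depend only on the parameters $m,a,\delta$ of the growth rule.

\section{The model}\label{sec:model}

Fix an integer $m\ge1$ and numbers $a\ge0$, $\delta\ge0$ with $a+\delta>0$. We build directed multigraphs $G(0),G(1),\dots,G(n)$, starting from the empty graph. Let $v_t$ and $e_t$ be the numbers of vertices and edges of $G(t)$, and let $d_t(v)$ and $d^{\rm out}_t(v)$ be the in-degree and out-degree of $v$ in $G(t)$. Step $t$ has two parts.

\begin{itemize}
\item \emph{Growth.} A vertex $t$ is added. Each vertex $v$ now present receives the weight
\[
w_t(v)=d_{t-1}(v)+a\,d^{\rm out}_{t-1}(v)+\delta ,
\]
so that $w_t(t)=\delta$. Absent vertices have weight 0. Let $W_t$ be the total weight and $p_t(v)=w_t(v)/W_t$; if $W_t=0$, put $p_t(t)=1$. Then $m$ edges with tail $t$, labelled $(t,1),\dots,(t,m)$, are created. Their heads are drawn independently from $p_t$.
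\item \emph{Attack.} The attacker deletes any set of edges and vertices. A deleted vertex takes its edges with it. The result is $G(t)$.
\end{itemize}

An \emph{attack} is any rule for the second part. It may depend on $n$, on the entire past, and on external randomness, which we regard as revealed at time 0. Components ignore the directions of the edges, and $L_n$ is the number of vertices in the largest component of $G(n)$.

An \emph{edge attack} deletes only edges. Let $\Delta_t$ be the number it has deleted by time $t$. The attack has \emph{skill at most $b$} if
\[
n^{-1}\max_{0\le t\le n}(\Delta_t-bt)\to0\quad\text{in probability.}
\]
An edge attack is \emph{blind} if the labels of the deleted edges and the times of their deletion depend on the external randomness only. A \emph{vertex attack of size $\beta$} deletes at most $\beta n$ vertices, at any times, and no edges other than theirs.

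\begin{remark}\label{rk:cases}
Apart from the initial graph, the model of \citet{GS} is the case $m=1$, $a=0$, observed at the arrival times of the vertices. Their attack is blind in the above sense and has skill $b=(1-\pi)/\pi$. The choice $a=1$, $\delta=0$ is attachment in proportion to the total degree, the rule used by \citet{FFV} and \citet{J}.
\end{remark}

The following parameters appear throughout:
\begin{equation}\label{e:par}
w_0=am+\delta,\qquad M=m+w_0,\qquad \gamma=m/M,\qquad \kappa=m(1-\gamma).
\end{equation}
Note that $W_t=(1+a)e_{t-1}+\delta(v_{t-1}+1)\le Mt$, and that $W_t\ge M(t-1)$ if nothing has been deleted. For a set $U$ of vertices, $w_t(U)$ and $p_t(U)$ are the sums over $U$. We let $X_t(U)$ be the number of edges with head in $U$ created by time $t$, whether or not they were later deleted, and we put $\mu_t(U)=m\sum_{s\le t}p_s(U)$.

\section{Main results}\label{sec:main}

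We begin with connectivity. The first part of the next theorem makes no assumption on the attack.

\begin{thm}\label{thm:edge}
{\rm (i)} There is $C$ such that, for every attack, every $\vep>0$ and every $n>2m/\vep$,
\[
\PP\bigl(e_n\ge v_n+\vep n,\ L_n<e^{-C/\vep}n\bigr)\le e^{-n}.
\]
In particular, every edge attack of skill at most $m-1-\vep$ leaves $L_n\ge e^{-2C/\vep}n$ whp.

{\rm (ii)} Let $m\ge2$. There is $c>0$ such that, for all small $\vep>0$, some edge attack of skill at most $m-1-\vep$ leaves $L_n\le e^{-c/\vep}n$ whp. Some edge attack of skill at most $m-1$ achieves $L_n/n\to0$ in probability.

{\rm (iii)} If $\delta>0$ and $b>m-1$, then $L_n/n\to0$ in probability under a blind attack of skill at most $b$ that deletes edges only at the moment of their creation.
\end{thm}

\begin{remark}
When $b=(1-\pi)/\pi$, the threshold $b=m-1$ reads $\pi=1/m$. It does not involve $\delta$. By part (iii), seeing the network does not lower it. The attack in part (ii) saves all its deletions for time $n$.
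\end{remark}

We next consider attacks on vertices. Let
\[
\phi(\beta)=\begin{cases}\beta^{\kappa}&\text{if }\kappa<1,\\ \beta\log(1/\beta)&\text{if }\kappa=1,\\ \beta&\text{if }\kappa>1.\end{cases}
\]

\begin{thm}\label{thm:vertex}
Let $m\ge2$. There are $\beta_0,c,C>0$ such that {\rm (i)} and {\rm (ii)} hold for $0<\beta\le\beta_0$.

{\rm (i)} Under every vertex attack of size $\beta$, whp $n-L_n\le C\phi(\beta)n$.

{\rm (ii)} Under some vertex attack of size $\beta$, whp $n-L_n\ge c\beta^{\min(\kappa,1)}n$.

{\rm (iii)} Let $a=0$. For every $\eta\in(0,1)$ there is $\kappa_0(\eta)$ such that the following holds when $\kappa\ge\kappa_0(\eta)$. If $1-\beta\ge(2+\eta)\kappa^{-1}\log\kappa$, there is $c'>0$ such that every vertex attack of size $\beta$ leaves $L_n\ge c'n$ whp. If $0<1-\beta\le(2-\eta)\kappa^{-1}\log\kappa$, some vertex attack of size $\beta$ leaves $L_n\le1$ whp.
\end{thm}

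\begin{remark}
There is thus a phase transition at $\kappa=1$. Above it, a deleted vertex takes on average a bounded number of others with it. Below it, this number grows like $\beta^{\kappa-1}$. In the setting of \citet{FFV} we have $\kappa=m/2$, so the largest component has at least $(1-C\beta)n$ vertices for $m\ge3$, and at least $(1-C\beta\log(1/\beta))n$ for $m=2$.

For the Barab\'asi--Albert weights $a=0$, $\delta=m$, part (iii) puts the critical proportion of survivors at $(4+o(1))m^{-1}\log m$. Part (iii) has no analogue for $\delta=0$. There, deleting each odd vertex just after its successor arrives leaves only isolated vertices, for every $m$.

We do not close the logarithmic gap at $\kappa=1$, and we do not determine the vertex threshold for a fixed $m$.
\end{remark}

We now turn to the scale-free property, for the attachment rule $a=0$ of \citet{GS}. Let $0<b<m$, and let $\rho=b/m$ be the proportion of edges that the attacker can delete. Define $\gamma_*$ to be the unique real solution of
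\begin{equation}\label{e:gstar}
m\int_\rho^1y^{\gamma_*-1}\,dy=m(1-\rho)+\delta .
\end{equation}
Then $\gamma_*<1$, and $\gamma_*$ has the sign of $m\bigl(\log(1/\rho)-1+\rho\bigr)-\delta$. An \emph{oldest-first attack of skill $b$} is a blind attack that always deletes the oldest remaining edge and satisfies $n^{-1}\max_{t\le n}|\Delta_t-bt|\to0$ in probability. Let $F_n(k)$ be the proportion of vertices of $G(n)$ with in-degree at least $k$.

\begin{thm}\label{thm:tails}
Let $a=0$ and $0<b<m$.

{\rm (i)} Suppose that $\gamma_*>0$ and $q>1/\gamma_*$. For every $B$ there is $K$ such that, under every blind attack of skill at most $b$, whp
\[
n^{-1}\sum_{v\le n}\min(d_n(v),K)^q\ge B .
\]
Hence any limit of the empirical in-degree distributions has an infinite $q$th moment.

{\rm (ii)} Consider an oldest-first attack of skill $b$. If $g>\max(\gamma_*,0)$, then for each $k\ge1$, whp $F_n(k)\le Ck^{-1/g}$. If $\gamma_*<0$, then for each $k\ge 1$, whp $F_n(k)\le Ce^{-ck}$. Here $c$ and $C$ may depend also on $b$ and $g$.

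{\rm (iii)} Some edge attack of skill at most $b$ keeps all in-degrees at most $Cb^{-m/\delta}$ at all times. For small $b$, every edge attack of skill at most $b$ whp leaves a vertex of in-degree at least $cb^{-m/\delta}$.
\end{thm}

\begin{remark}
Deleting the oldest edge is therefore optimal among blind attacks, both for destroying the power tail and for making it lighter. The critical curve is
\begin{equation}\label{e:curve}
\delta=m\bigl(\log(1/\rho)-1+\rho\bigr).
\end{equation}
\citet{J} found the phase transition of this particular attack for $a=1$, $\delta=0$. What is new here is that no other blind attack does better.

For $m=1$, the curve of \citet{GS} can be written $\delta=(1-\rho)^2/\rho$. When $\delta=1$, their attacker needs a success probability $1-\pi\approx0.276$, while $0.137$ suffices for the best blind attacker. As $\delta\to\infty$, the critical value of $\rho$ is asymptotic to $1/\delta$ for the former and to $e^{-1-\delta}$ for the latter.

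Part (iii) is a dynamic counterpart of the fragility found by \citet{EM}. It shows that information is decisive for the degrees, although it does not move the threshold for connectivity.
\end{remark}

\section{Attacks on edges}\label{sec:edge}

In this section we prove Theorem \ref{thm:edge}.

\begin{proof}[Proof of part {\rm (i)}]
Fix an integer $k\ge2$. For a labelling $\chi:[n]\to\{0,1,\dots,2k\}$, let $v(\chi)$ be the number of vertices with a nonzero label. For such a vertex $t$, let $q_t$ be the $p_t$-probability of the set of vertices with label $\chi(t)$, and let $j_t$ be the number of edges created at time $t$ with head in that set.

Given the past, $j_t$ is binomial with parameters $m$ and $q_t$. The conditional mean of $q_t^{-j_t}$ is therefore at most $(2-q_t)^m\le2^m$, where we read $0^0=1$. Since $\sum_\chi(2k)^{-v(\chi)}=2^n$,
\[
\EE\sum_\chi(2k)^{-v(\chi)}\prod_{t:\,\chi(t)\ne0}q_t^{-j_t}\le2^{(m+1)n}.
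\]
By Markov's inequality, with probability at least $1-e^{-n}$ all labellings satisfy
\begin{equation}\label{e:entropy}
\sum_{t:\,\chi(t)\ne0}j_t\log(1/q_t)\le v(\chi)\log k+Cn .
\end{equation}

Suppose that this event occurs, that $L_n\le n/k$, and that $e_n>m$. Group the components of $G(n)$ into classes of at most $n/k$ vertices, merging classes for as long as possible. All classes but one then have more than $n/(2k)$ vertices, so there are at most $2k$ of them. Call them $P_1,P_2,\dots$. Give the vertices of $P_i$ the label $i$ and the deleted vertices the label 0. We bound the left side of \eqref{e:entropy} from below for this labelling.

The weight of $P_i$ never exceeds $H_i=X_n(P_i)+w_0|P_i|$, and $\sum_iH_i\le Mn$. List the edges of $G(n)$ in order of creation and discard the first $m$, leaving $E=e_n-m$ edges. Let $E_i$ of these lie in $P_i$, so that $E_i\le m|P_i|\le mn/k$.

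Suppose that the $r$th remaining edge was created at time $t$ and lies in $P_i$. At least $r$ edges of $G(n)$ are older than it by a full step, and all of them were present in $G(t-1)$. Hence $W_t\ge r$ and $q_t\le H_i/r$. All terms in \eqref{e:entropy} are nonnegative, so its left side is at least
\begin{align*}
\log E!-\sum_iE_i\log H_i
&\ge E\log E-E-E\log\Bigl(E^{-1}\sum_iE_iH_i\Bigr)\\
&\ge E\log k+2E\log(E/n)-E\bigl(1+\log(mM)\bigr)\\
&\ge E\log k-Cn .
\end{align*}
Here we used Jensen's inequality, then $\sum_iE_iH_i\le mMn^2/k$, and finally $E\le mn$ and $y\log y\ge-1$.

We conclude that $(e_n-m-v_n)\log k\le C_1n$, for a constant $C_1$ that does not depend on $k$. Take $k=\lceil e^{2C_1/\vep}\rceil$. For $n>2m/\vep$ the last inequality excludes $e_n\ge v_n+\vep n$. We may assume $\vep\le m$, so that $k\le e^{C/\vep}$, and the first claim follows. Under an edge attack of skill at most $m-1-\vep$, whp $e_n\ge v_n+\vep n/2$, which gives the second claim.
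\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
The attacker does nothing before time $n$. Let $G$ be the graph at that time. By Lemma \ref{l:small}, whp
\begin{equation}\label{e:vol}
\text{every set of at most $xn$ vertices meets at most $Cx^{1-\gamma}n$ edges of $G$,}
\end{equation}
for all $x\in[n^{-1/2},1]$. The oldest vertex of a component carries a loop, and the expected number of loops is $O(\log n)$. Thus $G$ has $o(n)$ components whp.

Recall that the cycle rank of a graph is its number of edges, minus its number of vertices, plus its number of components. We first collect many cycles in small pieces. Choose $\eta>0$ so that sets of at most $\eta n$ vertices meet at most $n/2$ edges. Removing such a set leaves at least $3n/2$ edges.

Fix a large integer $r$. Applying Lemma \ref{l:dense} repeatedly, we obtain vertex-disjoint subgraphs, each with at most $33r2^{-r}n$ vertices, that together have at least $\eta n$ vertices. Their total cycle rank is at least $\eta n/(33r)$.

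We now add edges without changing the cycle rank. Start with the components of these subgraphs and with the remaining single vertices, and call all of them clusters. A cluster is \emph{small} if it has fewer than $K=\lceil66r/\eta\rceil$ vertices. As long as two small clusters are adjacent in $G$, join them by one edge. After that, each small cluster that is not a whole component of $G$ is adjacent to a cluster that is not small. Join it to one such cluster by one edge.

Before this last stage every cluster has at most $33r2^{-r}n$ vertices, if $n$ is large. By \eqref{e:vol} it absorbs at most $C(r2^{-r})^{1-\gamma}n$ small clusters. The final clusters therefore have at most $CK(r2^{-r})^{1-\gamma}n\le e^{-cr}n$ vertices each. There are at most $n/K+o(n)$ of them, so the number of edges used is at least
\[
n-\frac nK-o(n)+\frac{\eta n}{33r}\ge\Bigl(1+\frac{\eta}{66r}\Bigr)n-o(n).
\]
With $r=\lfloor\eta/(67\vep)\rfloor$ this exceeds $(1+\vep)n$. The attacker deletes all the other edges. The last assertion of part (ii) follows by letting $\vep$ tend to 0 slowly with $n$.
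\end{proof}

\begin{proof}[Proof of part {\rm (iii)}]
Choose $\eta\in(0,1)$ with $m-1+\eta\le b$. At step $t$ the attacker deletes the edges $(t,2),\dots,(t,m)$, and deletes $(t,1)$ with probability $\eta$. Let $\zeta_t$ be the indicator that $(t,1)$ is kept, and condition on all the $\zeta_t$. Almost surely $W_t\sim((1+a)(1-\eta)+\delta)t$.

A component with $j$ vertices has at most $j$ edges, hence weight at most $(1+a+\delta)j$. The sum $Z_t$ of the squared component sizes therefore satisfies
\[
\EE Z_t\le1+\bigl(1+2\zeta_t(1+a+\delta)/W_t\bigr)\EE Z_{t-1}.
\]
By the law of large numbers and summation by parts, uniformly in $s\le n$,
\[
\sum_{s<t\le n}\frac{\zeta_t(1+a+\delta)}{W_t}=h\log(n/s)+o(\log n),\qquad h=\frac{(1-\eta)(1+a+\delta)}{(1+a)(1-\eta)+\delta}.
\]
Since $\delta>0$, we have $h<1$. Thus $\EE L_n^2\le\EE Z_n\le n^{\max(1,2h)+o(1)}=o(n^2)$.
\end{proof}

\section{Attacks on vertices}\label{sec:vertex}

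In this section we prove Theorem \ref{thm:vertex}.

\begin{proof}[Proof of part {\rm (i)}]
Let $u=\lceil\beta n\rceil$, and let $D$ be the set of all vertices deleted by time $n$. By Lemma \ref{l:small}, there are a constant $C_0$ and an integer $A\ge10$ such that whp
\begin{equation}\label{e:good}
W_s\ge0.9Ms,\qquad p_s(D\cup\{s\})\le C_0(u/s)^{1-\gamma}\qquad\text{for all }Au<s\le n .
\end{equation}
We take $\beta_0$ small enough that $Au<n$. We will show that whenever the components of $G(n)$ are split into two families, one of the families has at most $C\phi(\beta)n$ vertices.

\smallskip
\emph{A supermartingale over colourings.} Consider colourings of the vertices with three colours $\mathsf S,\mathsf T,\mathsf D$. Given a colouring of $[s-1]$, call the less frequent of $\mathsf S$ and $\mathsf T$ the minority colour (with $\mathsf S$ in case of a tie), and the other the majority colour. Let $x_s$ be the $p_s$-probability of the minority class. Let $y_s$ be the $p_s$-probability of the class $\mathsf D$ together with the vertex $s$. Say that time $s$ is \emph{regular} for the colouring if
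\[
x_s\le2/3\quad\text{and}\quad y_s\le C_0(u/s)^{1-\gamma}.
\]
Put $\eta=\max(\kappa-1,0)/2$ and
\[
g_s=\max\bigl\{\sqrt2,\ \min\{(s/u)^\eta,\ 1/(4x_s)\}\bigr\}.
\]
All of these quantities are known before the edges of $s$ are drawn.

We give each vertex $s$ a factor, which depends on the colouring of $[s]$. For $s\le Au$ the factor is 1. For $s>Au$ it is 0 if $s$ is not regular, and otherwise it equals
\begin{itemize}
\item $(u/s)^2$, if $s$ has colour $\mathsf D$;
\item $g_s$ times the indicator that no edge of $s$ has its head in the majority class, if $s$ has the minority colour;
\item the indicator that no edge of $s$ has its head in the minority class, if $s$ has the majority colour.
\end{itemize}
Let $Z_t$ be the sum, over all colourings of $[t]$, of the product of the factors of $1,\dots,t$.

At a regular time $s>Au$, the conditional mean of the sum of the three possible factors is
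\begin{equation}\label{e:three}
(u/s)^2+g_s(x_s+y_s)^m+(1-x_s)^m .
\end{equation}
By convexity, $(x+y)^m\le\sqrt2\,x^m+Cy^m$. Since $m\ge2$ and $x_s\le2/3$,
\[
\sqrt2\,g_sx_s^m\le\max\{2x_s^2,\ \sqrt2\,x_s/4\}\le\tfrac43x_s,\qquad(1-x_s)^m\le1-\tfrac43x_s .
\]
Also $g_sy_s^m\le C(u/s)^{\kappa-\eta}$. So \eqref{e:three} is at most $1+\vep_s$, where $\vep_s=(u/s)^2+C(u/s)^{\kappa-\eta}$. In each of the three cases defining $\phi$,
\[
\Lambda:=\sum_{Au<s\le n}\vep_s\le C\phi(\beta)n .
\]
The process $Z_t/\prod_{Au<s\le t}(1+\vep_s)$, $t\ge Au$, is a nonnegative supermartingale that starts from $3^{Au}$. By the maximal inequality, with probability at least $1-e^{-u}$,
\begin{equation}\label{e:ville}
Z_t\le3^{Au}e^{\Lambda+u}\qquad\text{for all }t\le n .
\end{equation}

\smallskip
\emph{The colouring produced by the attacker.} Assume \eqref{e:good} and \eqref{e:ville}. Split the components of $G(n)$ into two families, with vertex sets $S$ and $T$, and colour $[n]$ according to the partition $(S,T,D)$. Edges between surviving vertices are never deleted, so no edge between $S$ and $T$ was ever created.

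Let $N_t=\min(|S\cap[t]|,|T\cap[t]|)$. An edge with head in the minority class has its tail in that class or in $D$. At time $s$ this class therefore has weight at most $MN_{s-1}+mu$. For $s>Au$ we get
\begin{equation}\label{e:xs}
x_s\le\frac{10}{9}\cdot\frac{N_{s-1}+u}{s}\le\frac23 .
\end{equation}
Thus all times $s>Au$ are regular, and all the indicators in the factors equal 1.

Let $J$ be the set of vertices $s>Au$ that have the minority colour when they arrive. The sequence $N_t$ can increase only when a vertex joins the minority class, so $N_t\le Au+|J\cap[t]|$. Our colouring contributes one term to $Z_t$. Hence \eqref{e:ville} gives, for all $t\le n$,
\begin{equation}\label{e:key}
\sum_{s\in J,\ s\le t}\log g_s\le Cu+\Lambda+2\sum_{s\in D,\ Au<s\le t}\log(s/u).
\end{equation}
Since $g_s\ge\sqrt2$ and $|D|\le u$, it follows that
\begin{equation}\label{e:crude}
N_t\le C\bigl(\Lambda+u\log(et/u)\bigr),\qquad u\le t\le n .
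\end{equation}
For $\kappa\le1$ this already gives $N_n\le C\phi(\beta)n$.

Let $\kappa>1$, so that $\Lambda\le Cu$ and $\eta>0$. By \eqref{e:xs} and \eqref{e:crude}, $x_s\le C(u/s)\log(es/u)$. The definition of $g_s$ then shows that $\log g_s\ge c\,\ell_s$ for all $s>Au$, where $\ell_s=\log(s/u)>1$. So \eqref{e:key} yields, for every $\theta\ge1$,
\[
\sum_{s\in J}\ell_s\mathbf 1_{\{\ell_s\le\theta\}}\le Cu+C\sum_{s\in D,\ s>Au}\ell_s\mathbf 1_{\{\ell_s\le\theta\}} .
\]
Integrating against $\theta^{-2}d\theta$ over $[1,\infty)$ gives $|J|\le Cu+C|D|$. Thus $N_n\le C\phi(\beta)n$ in this case too.

\smallskip
\emph{Conclusion.} Write $\Psi$ for this bound on $N_n$. If $\beta_0$ is small, then $v_n>3\Psi$. Suppose that all components had at most $\Psi$ vertices. Some union of them would have size in $(\Psi,2\Psi]$, and its complement would also exceed $\Psi$, which is impossible. So $L_n>\Psi$. Taking $S$ to be the largest component, we find $v_n-L_n\le\Psi$, and hence $n-L_n\le\Psi+u$.
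\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
The attacker waits until time $n$ and deletes $U=[\lfloor\beta n\rfloor]$. This proves the claim when $\kappa\ge1$.

Let $\kappa<1$. By Lemma \ref{l:old} with $b=0$, whp $p_t(U)\ge c\beta^{1-\gamma}$ for all $t\in[n/2,n]$. Let $Y$ be the set of those among the last $\lfloor n/(8m)\rfloor$ vertices that send all $m$ of their edges into $U$. By Azuma's inequality, whp $|Y|\ge c\beta^\kappa n$.

A vertex of $Y$ that has not yet received an edge has weight $w_0\le M$, while $W_t\ge Mn/2$. Apply \eqref{e:fluid} to the edges that hit such vertices. There are at most $n/8$ edges in this period, and each does so with conditional probability at most $2|Y|/n$. So whp at most $|Y|/4+o(n)$ vertices of $Y$ ever receive an edge. The others are isolated once $U$ is deleted.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)}]
Now $\kappa=m\delta/M$. Let $\sigma=(2+\eta)\kappa^{-1}\log\kappa$, and fix a set $V\subset[n]$ of size $k\ge\sigma n$. If no vertex of $V$ is deleted, then each edge of the $j$th vertex of $V$ has its head in $V$ with conditional probability at least $\delta j/(Mn)$. The sum of these probabilities is at least
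\[
\kappa k^2/(2n)\ge(1+\eta/2)k\log\kappa .
\]
By \eqref{e:mgf} with $\lambda=-\log\log\kappa$, the probability that $V$ survives and spans at most $2k$ edges is at most
\[
\exp\bigl\{2k\log\log\kappa-(1-1/\log\kappa)(1+\eta/2)k\log\kappa\bigr\}\le\kappa^{-(1+\eta/4)k},
\]
once $\kappa$ is large. There are at most $(e/\sigma)^k\le\kappa^k$ sets of size $k$. Hence, if $1-\beta\ge\sigma$, whp $e_n\ge2v_n\ge v_n+\sigma n$, and Theorem \ref{thm:edge}(i) applies.

For the converse it suffices to find, in the graph grown without attack, a set of $(2-\eta)n\kappa^{-1}\log\kappa$ vertices that spans no edges other than loops. The attacker deletes its complement at time $n$. We use a comparison with a binomial random graph, as do \citet{BRb}.

Let $\vep=1/\log\kappa$, let $I$ be the set of the last $j=\lfloor\vep n\rfloor$ vertices, and let $K=6\vep\kappa$. Note that $K\le6\vep\delta$. While a vertex of $I$ has in-degree at most $K$, a new edge hits it with conditional probability at most
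\[
p=\frac{(1+6\vep)\delta}{(1-\vep)Mn},\qquad\text{and}\qquad jp\le2\vep .
\]
To each edge with tail in $I$ attach an independent Poisson process on $I$, with mean $-j^{-1}\log(1-jp)$ at each vertex. This process is nonempty with probability $jp$, so a uniformly chosen point of it falls on a given vertex with probability $p$. We can therefore couple the edge with the process so that its head is one of the points whenever the head is a vertex of $I$ of current in-degree at most $K$.

Let $P(t,v)$ be the number of points at $v$ in the $m$ processes of the vertex $t$. These are independent Poisson variables with mean $(1+O(\vep))\kappa/n$. Joining $t>v$ whenever $P(t,v)\ge1$ gives a binomial random graph on $I$ with mean degree $(1+O(\vep))\vep\kappa$. By Theorem \ref{t:frieze}, for large $\kappa$ it whp has an independent set of size at least $(2-\eta/2)n\kappa^{-1}\log\kappa$.

Remove from this set every $v$ with $\sum_tP(t,v)>K$. These sums are independent Poisson variables with mean at most $2\vep\kappa$, so whp at most $ne^{-\vep\kappa}\le n/\kappa$ vertices are removed. A remaining vertex never has in-degree above $K$, so every edge into it is recorded by $P$. The remaining set is as required.
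\end{proof}

\section{Tail behaviour under the best attack}\label{sec:tails}

In this section we prove Theorem \ref{thm:tails}. Here $a=0$, so $W_t=e_{t-1}+\delta t$. We define $w_{n+1}$, $W_{n+1}$ and $p_{n+1}$ from $G(n)$ in the usual way. Under a blind attack the labels of the edges of each $G(t)$ are known at time 0, so the estimates of Appendix \ref{sec:approx} apply to the heads of these edges.

\begin{proof}[Proof of part {\rm (i)}]
Choose $g$ with $1/q<g<\gamma_*$. By \eqref{e:gstar}, we can choose $\rho'\in(\rho,1)$ and then $A>2$ so that
\begin{equation}\label{e:choice}
\rho+2/A<\rho',\qquad m\int_{\rho'}^1(y^{g-1}-1)\,dy>\delta+2m/A .
\end{equation}
Fix a small $x>0$. Let $u=\lfloor xn\rfloor$, $U=\{u+1,\dots,2u\}$ and
\[
r(t)=c_0(u/t)^{1-g},\qquad c_0=\delta/(MA).
\]
We show by induction that whp $p_t(U)\ge r(t)$ for all $2u<t\le n+1$. For $t\le Au$ this holds because $p_t(U)\ge\delta u/(Mt)\ge c_0$.

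Let $t>Au$. Let $\mathcal E_t$ be the set of edges of $G(t-1)$ created after time $2u$, and write $s(f)$ for the time of creation of an edge $f$. The bound on the skill gives
\[
|\mathcal E_t|\ge m(1-\rho)t-2mu-o(n)\ge m(1-\rho')t .
\]
By \eqref{e:fluid} and the induction hypothesis,
\[
w_t(U)\ge\delta u+\sum_{f\in\mathcal E_t}r(s(f))-o(n)\ge\sum_{f\in\mathcal E_t}r(s(f)).
\]
The function $s\mapsto r(s)/r(t)-1$ is nonnegative and decreasing for $s\le t$. Its sum over $\mathcal E_t$ is therefore smallest when $\mathcal E_t$ is as small as possible and consists of the youngest edges. By \eqref{e:choice},
\[
\sum_{f\in\mathcal E_t}\Bigl(\frac{r(s(f))}{r(t)}-1\Bigr)\ge\Bigl(m\int_{\rho'}^1(y^{g-1}-1)\,dy-o(1)\Bigr)t\ge\delta t+2mu .
\]
Hence $w_t(U)\ge r(t)(|\mathcal E_t|+2mu+\delta t)\ge r(t)W_t$, which completes the induction. Taking $t=n+1$, we obtain for small $x$
\begin{equation}\label{e:mass}
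\sum_{v\in U}d_n(v)\ge\delta u(c_0x^{-g}-1)\ge\tfrac12\delta c_0\,u\,x^{-g}.
\end{equation}

It remains to check that this mass is not carried by very few vertices. Let $0<\eta<x/2$, and let $U'\subset U$ have at most $\eta n$ elements. Then $\mu_u(U')=0$. For $t>u$, whp and for all such $U'$,
\[
\mu_t(U')-\mu_{t-1}(U')\le\frac{m(X_{t-1}(U')+\delta\eta n)}{\delta u},\qquad X_t(U')\le2\mu_t(U')+C\eta n\log(e/\eta),
\]
the second bound being \eqref{e:union} with $\lambda=1$. Gronwall's inequality gives $X_n(U')\le C_x\eta\log(e/\eta)\,n$, where $C_x$ does not depend on $\eta$.

At most $mn/K$ vertices have in-degree above $K$. For $K$ large they therefore carry at most half of the right side of \eqref{e:mass}. By Jensen's inequality,
\[
n^{-1}\sum_{v\in U}\min(d_n(v),K)^q\ge\frac un\Bigl(\frac{\delta c_0x^{-g}}4\Bigr)^q .
\]
Since $gq>1$, this exceeds $B$ if $x$ was chosen small enough.
\end{proof}

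\begin{proof}[Proof of part {\rm (ii)}]
Fix $x\in(0,1)$ and let $u=\lceil xn\rceil$. For the first claim, put $\ell(t)=(t/u)^g$ and $I=\int_\rho^1y^{g-1}dy$. For the second, put $\ell(t)=\log(et/u)$ and $I=\log(1/\rho)$. In both cases redefine $\ell(t)=1$ for $t<u$. By \eqref{e:gstar} there is $\lambda\in(0,1)$ with
\[
(1+\lambda)mI<m(1-\rho)+\delta .
\]
We show by induction on $t$ that, for a large $K$ not depending on $x$, whp
\begin{equation}\label{e:upper}
p_t(U)\le Ku\,\ell(t)/t\qquad\text{for all }t\le n+1\text{ and all }U\text{ with }|U|\le u .
\end{equation}
This is trivial for $t\le Ku$. Let $t>Ku$, with $K>2/\rho$. The edges of $G(t-1)$ are those created after time $(\rho+o(1))t$, and $W_t=(m(1-\rho)+\delta+o(1))t$. By the induction hypothesis, the sum of $p_{s(f)}(U)$ over these edges $f$ is at most $(mI+o(1))Ku\ell(t)$. So \eqref{e:union} gives
\begin{align*}
w_t(U)&\le(1+\lambda)(mI+o(1))Ku\ell(t)+2\lambda^{-1}u\log(et/u)+\delta u\\
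&\le\bigl((1+\lambda)mIK+C\bigr)u\ell(t),
\end{align*}
where $C$ does not depend on $K$ or $x$. For large $K$ this is at most $W_tKu\ell(t)/t$, which proves \eqref{e:upper}.

Apply \eqref{e:upper} at $t=n+1$ to the $u$ vertices of largest in-degree. The $u$th largest in-degree is at most $MK\ell(n+1)$. This is at most $Cx^{-g}$ in the first case and at most $C\log(e/x)$ in the second. Choosing $x$ in terms of $k$ gives both bounds on $F_n(k)$.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)}]
Fix an integer $K\ge1$. The attacker deletes every new edge that would raise an in-degree above $K$. Let $U$ be the set of vertices with in-degree $K$ in $G(t)$. It contains the heads of all edges deleted by time $t$, so $\Delta_t\le X_t(U)$ and Lemma \ref{l:small} applies to $U$.

If $|U|<\sqrt n$, the lemma gives $\Delta_t=o(n)$. Otherwise it gives
\[
K|U|\le X_t(U)\le C|U|^{1-\gamma}t^\gamma .
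\]
Hence $|U|\le CK^{-1/\gamma}t$, and so $\Delta_t\le CK^{-(1-\gamma)/\gamma}t=CK^{-\delta/m}t$. The skill is at most $b$ when $K=\lceil(C/b)^{m/\delta}\rceil$.

Conversely, consider any edge attack of skill at most $b$, and define $x$ by $\delta x^{1-\gamma}=2b/(1-\gamma)$. By Lemma \ref{l:old} with $t=n+1$, the average in-degree of the first $\lfloor xn\rfloor$ vertices is whp at least
\[
\delta x^{-\gamma}-\delta-\frac{b}{(1-\gamma)x}-o(1)=\tfrac12\delta x^{-\gamma}-\delta-o(1).
\]
For small $b$ this is at least $cb^{-\gamma/(1-\gamma)}=cb^{-m/\delta}$.
\end{proof}

\appendix

\section{Estimates valid under any attack}\label{sec:approx}

A \emph{test} assigns to each edge label $(s,i)$ a possibly empty set of vertices $B_{s,i}$, determined by the history before step $s$. Let $N$ be the number of edges whose head lies in the assigned set, and let $\nu=\sum_{s,i}p_s(B_{s,i})$. Conditioning one step at a time, we have for every real $\lambda$
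\begin{equation}\label{e:mgf}
\EE\exp\{\lambda N-(e^\lambda-1)\nu\}\le1 .
\end{equation}
Consequently, for $0<\lambda\le1$ and $y>0$, the bound $|N-\nu|\le\lambda\nu+y/\lambda$ holds with probability at least $1-2e^{-y}$.

We use this in two ways. First, take $\lambda=n^{-1/3}$ and $y=n^{1/3}$. For any polynomial number of tests, whp and uniformly,
\begin{equation}\label{e:fluid}
N=\nu+o(n).
\end{equation}
Second, suppose that we are given a test for each triple $(t,u,U)$ with $\sqrt n\le u\le t\le n+1$, $U\subset[t]$ and $|U|\le u$, together with numbers $\lambda=\lambda(t,u)\in(0,1]$. There are at most $(et/u)^u$ such sets $U$. Taking $y=2u\log(et/u)$, we find that whp all these tests satisfy
\begin{equation}\label{e:union}
|N-\nu|\le\lambda\nu+2\lambda^{-1}u\log(et/u).
\end{equation}

Say that $U$ \emph{covers} the attack up to time $t$ if it contains every vertex, and an endpoint of every edge, deleted by time $t$. The next lemma shows that such a set cannot be made to attract more than a constant times the number of edges that the same number of oldest vertices attract without an attack.

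\begin{lemma}\label{l:small}
Suppose that $\delta>0$, or that the attack deletes only vertices together with their edges. There is $C$ such that whp the following holds. For all integers $\sqrt n\le u\le t\le n$, and every $U\subset[t]$ with $|U|\le u$ that covers the attack up to time $t$, each of the quantities
\[
X_t(U),\qquad w_t(U),\qquad Mt-W_t
\]
is at most $Cu(t/u)^\gamma$.
\end{lemma}

\begin{proof}
Write $X_s=X_s(U)$ and $\mu_s=\mu_s(U)$. For $u\le s\le t$ we apply \eqref{e:union} to triples $(s,u,U\cap[s])$.

Let $\Pi_s$ be the number of edges created by time $s$ with both endpoints outside $U$. None of them has been deleted. Let $I_s$ be the number of edges of $G(s-1)$ with tail outside $U$ and head in $U$, and put $R_s=(1+a)\Pi_{s-1}+\delta(s-u)$. Then $I_s\le X_{s-1}$ and $X_{s-1}+\Pi_{s-1}\ge m(s-1-u)$. Therefore
\begin{equation}\label{e:weights}
\begin{gathered}
w_s(U)\le I_s+Mu,\qquad W_s\ge(1+a)I_s+R_s,\\
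(1+a)X_{s-1}+R_s\ge M(s-1-u).
\end{gathered}
\end{equation}

We claim that there is a constant $A\ge3$ such that
\begin{equation}\label{e:R}
R_s\ge cs\qquad\text{for }Au\le s\le t .
\end{equation}
This is clear if $\delta>0$. Suppose that $\delta=0$, so that $a>0$ and only vertices are attacked. For $h\in U$, let $i_s(h)$ be the number of edges created before time $s$ with head $h$ and tail outside $U$. Let $o_s(h)$ be $am$ plus the number created before time $s$ with head $h$ and tail in $U$. Put
\[
\Gamma_s=\{h\in U\cap[s]:\ i_s(h)<o_s(h)\}.
\]

The sets $\Gamma_s$ receive few edges from outside $U$. Indeed, at the last time $s$ at which $h\in\Gamma_s$ receives such an edge, it has received fewer than $o_s(h)$ of them before, and it receives at most $m$ more. Summing over $h$, the total number of these edges is at most $(a+2)mu$.

On the other hand, a vertex $h\in U\setminus\Gamma_s$ that is still present has weight at most $2i_s(h)$, and all the $i_s(h)$ edges are still present. Each of them contributes $a$ to the weight of its tail. Thus $w_s(U\setminus\Gamma_s)\le2I_s\le(2/a)w_s(U^c)$. For $s\notin U$ this gives
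\[
1\le p_s(\Gamma_s)+(1+2/a)\,p_s(U^c),
\]
which holds also when $W_s=0$. Sum this over the edges with tail outside $U$ created by time $s$, and apply \eqref{e:union} with $\lambda=1/2$ to each of the two sums on the right. We get
\[
m(s-u)\le2(a+2)mu+2(1+2/a)\Pi_s+Cu\log(es/u),
\]
and \eqref{e:R} follows.

The function $I\mapsto I/((1+a)I+R_s)$ is increasing. By \eqref{e:weights} and \eqref{e:R}, for $Au\le s\le t$,
\[
p_s(U)\le\frac{X_{s-1}}{(1+a)X_{s-1}+R_s}+\frac{Mu}{R_s}\le\frac{X_{s-1}}{Ms}+\frac{Cu}{s},
\]
where we also used $X_{s-1}\le ms$. Apply \eqref{e:union} with $\lambda_s=(u/s)^{\gamma/2}$ to obtain
\begin{equation}\label{e:Xmu}
X_s\le(1+\lambda_s)\mu_s+Cu(s/u)^{2\gamma/3}.
\end{equation}
Combining the last two bounds,
\[
\mu_s\le\Bigl(1+\frac{\gamma(1+\lambda_{s-1})}{s}\Bigr)\mu_{s-1}+\frac{Cu}{s}\Bigl(\frac su\Bigr)^{2\gamma/3}.
\]
The sum $\sum_{s>u}\lambda_{s-1}/s$ is bounded by a constant, and $\mu_s\le mAu$ for $s\le Au$. Iterating,
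\[
\mu_t\le Cu(t/u)^\gamma\Bigl(1+\sum_{s>u}s^{-1}(s/u)^{-\gamma/3}\Bigr)\le Cu(t/u)^\gamma .
\]
The bound on $X_t$ now follows from \eqref{e:Xmu}, and the other two bounds from \eqref{e:weights}.
\end{proof}

\begin{lemma}\label{l:old}
Consider an edge attack of skill at most $b\ge0$. Fix $x\in(0,1)$ and let $u=\lfloor xn\rfloor$. Then whp, uniformly in $u<t\le n+1$,
\[
w_t([u])\ge w_0u(t/u)^\gamma-\frac{(1+a)bt}{1-\gamma}-o(n).
\]
\end{lemma}

\begin{proof}
Let $f_t=w_0u+\mu_t([u])$. A deletion lowers the weight of $[u]$ by at most $1+a$. So \eqref{e:fluid} gives
\begin{equation}\label{e:wf}
w_t([u])\ge f_{t-1}-(1+a)bt-o(n).
\end{equation}
Since $W_t\le Mt$, it follows that $f_t\ge(1+\gamma/t)f_{t-1}-\gamma(1+a)b-o(1)$. Iterate from $f_u\ge w_0u$, using $\sum_{s\le t}(t/s)^\gamma\le t/(1-\gamma)$, to get
\[
f_t\ge w_0u(t/u)^\gamma-\frac{\gamma(1+a)bt}{1-\gamma}-o(n).
\]
Substituting this into \eqref{e:wf} proves the lemma.
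\end{proof}

\section{Two facts on sparse graphs}\label{sec:sparse}

The first fact extends the usual argument that a graph with a linear excess of edges has a cycle of logarithmic length; see \citet{BS}.

\begin{lemma}\label{l:dense}
Let $r\ge3$ and $n\ge2^r$. A nonempty multigraph on at most $n$ vertices, with at least $5/4$ times as many edges as vertices, contains a subgraph with $j$ vertices and cycle rank at least $j/(33r)$, for some $1\le j\le33r2^{-r}n$.
\end{lemma}

\begin{proof}
Among the nonempty subgraphs with at least $5/4$ times as many edges as vertices, take one with the fewest vertices. Call it $H$, and let $v$ be its number of vertices. If $H$ has a cycle of length at most $8r+1$, where loops and double edges count as cycles, then that cycle is the required subgraph.

Assume that it has none. By minimality, $H$ has no vertex of degree less than 2. It also has no path of four vertices of degree 2, since removing such a path would remove only five edges. In a breadth-first tree of depth $4r$, the number of vertices at a given depth therefore at least doubles every four levels. So every ball of radius $4r$ has at least $2^r$ vertices.

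Let $Q$ be a maximal set of vertices at mutual distances greater than $8r$. The balls of radius $4r$ around them are disjoint, so $|Q|\le2^{-r}v$. Every vertex is within distance $8r$ of $Q$. Hence $H$ has a spanning forest of depth at most $8r$ whose roots are the vertices of $Q$.

At least $v/4\ge2|Q|$ edges of $H$ lie outside this forest. Take $2|Q|$ of them, together with $Q$ and the forest paths from their endpoints to $Q$. This subgraph has at most $33r|Q|$ vertices, and it has exactly $|Q|$ more edges than vertices.
\end{proof}

The second fact is a consequence of the main theorem of \citet{F}.

\begin{thm}\label{t:frieze}
For every $\eta>0$ there is $d_0$ with the following property. If $jp\to d\ge d_0$ as $j\to\infty$, then with probability tending to $1$ the binomial random graph with $j$ vertices and edge probability $p$ has an independent set of size at least $(2-\eta)j\,d^{-1}\log d$.
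\end{thm}

\begin{thebibliography}{99}

\bibitem[Albert et al.(2000)]{AJB}
R. Albert, H. Jeong and A.-L. Barab\'asi (2000). Error and attack tolerance of complex networks. \emph{Nature} 406, 378--382.

\bibitem[Barab\'asi and Albert(1999)]{BA}
A.-L. Barab\'asi and R. Albert (1999). Emergence of scaling in random networks. \emph{Science} 286, 509--512.

\bibitem[Bollob\'as and Riordan(2004a)]{BRa}
B. Bollob\'as and O. Riordan (2004a). Robustness and vulnerability of scale-free random graphs. \emph{Internet Mathematics} 1, 1--35.

\bibitem[Bollob\'as and Riordan(2004b)]{BRb}
B. Bollob\'as and O. Riordan (2004b). Coupling scale-free and classical random graphs. \emph{Internet Mathematics} 1, 215--225.

\bibitem[Bollob\'as and Szemer\'edi(2002)]{BS}
B. Bollob\'as and E. Szemer\'edi (2002). Girth of sparse graphs. \emph{Journal of Graph Theory} 39, 194--200.

\bibitem[Bradonji\'c et al.(2013)]{BMY}
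M. Bradonji\'c, M. Molloy and G. Yan (2013). Containing viral spread on sparse random graphs: bounds, algorithms, and experiments. arXiv:1310.1942.

\bibitem[Chung and Lu(2004)]{CL}
F. Chung and L. Lu (2004). Coupling online and offline analyses for random power law graphs. \emph{Internet Mathematics} 1, 409--461.

\bibitem[Cooper et al.(2004)]{CFV}
C. Cooper, A. Frieze and J. Vera (2004). Random deletion in a scale-free random graph process. \emph{Internet Mathematics} 1, 463--483.

\bibitem[Deijfen and Lindholm(2009)]{DL}
M. Deijfen and M. Lindholm (2009). Growing networks with preferential deletion and addition of edges. \emph{Physica A} 388, 4297--4303.

\bibitem[Eckhoff and M\"orters(2014)]{EM}
M. Eckhoff and P. M\"orters (2014). Vulnerability of robust preferential attachment networks. \emph{Electronic Journal of Probability} 19, no. 57.

\bibitem[Flaxman et al.(2007)]{FFV}
A. Flaxman, A. Frieze and J. Vera (2007). Adversarial deletion in a scale-free random graph process. \emph{Combinatorics, Probability and Computing} 16, 261--270.

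\bibitem[Frieze(1990)]{F}
A. Frieze (1990). On the independence number of random graphs. \emph{Discrete Mathematics} 81, 171--175.

\bibitem[Gong and Samorodnitsky(2026)]{GS}
X. Gong and G. Samorodnitsky (2026). How robust is scale-free structure? Phase transitions in preferential attachment model under attack. arXiv:2609.10839.

\bibitem[Hazra et al.(2023)]{HHR}
R. Hazra, R. van der Hofstad and R. Ray (2023). Percolation on preferential attachment models. arXiv:2312.14085.

\bibitem[Janson and Thomason(2008)]{JT}
S. Janson and A. Thomason (2008). Dismantling sparse random graphs. \emph{Combinatorics, Probability and Computing} 17, 259--264.

\bibitem[Johansson(2016)]{J}
T. Johansson (2016). Deletion of oldest edges in a preferential attachment graph. arXiv:1610.04588.

\bibitem[Mihail et al.(2006)]{MPS}
M. Mihail, C. Papadimitriou and A. Saberi (2006). On certain connectivity properties of the internet topology. \emph{Journal of Computer and System Sciences} 72, 239--251.

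\bibitem[Wu et al.(2008)]{WDLC}
X.-Y. Wu, Z. Dong, K. Liu and K.-Y. Cai (2008). On the degree sequence and its critical phenomenon of an evolving random graph process. arXiv:0806.4684.

\end{thebibliography}

\end{document}
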